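\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vv}{\mathsf{v}}

\begin{document}
\title{Harmonic morphisms and finite jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
\medskip
We prove that a harmonic morphism between smooth Riemannian manifolds, with range of dimension at least three, is determined by a finite jet at any one point (Theorem \ref{maps}). At a regular point, a finite jet of the vertical distribution determines both the map and the metric of the range, locally and up to homothety (Theorem \ref{fibres}). On an open dense set the order of these jets is bounded in terms of the domain dimension alone (Theorem \ref{uniform}), and so is the dimension of any family of such maps (Theorem \ref{families}). Thus the finiteness which Bryant found for one-dimensional fibres holds for fibres of every dimension. The main tools are the Degree Lemma (Lemma \ref{degree}) and the Closing Lemma (Lemma \ref{closing}).

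\medskip
\noindent Keywords: Harmonic morphisms, Finite jet determination, Conformal foliations, Quadratic harmonic morphisms.

\section{Introduction}

A smooth map $\varphi:(M^m,g)\to(N^n,h)$ is a {\bf harmonic morphism} if $u\circ\varphi$ is harmonic whenever $u$ is a harmonic function on an open subset of $N$. By the theorem of Fuglede \cite{Fug} and Ishihara \cite{Ish}, these are exactly the harmonic maps which are horizontally weakly conformal. The standard reference is \cite{BW}. For $\R^n$-valued functions $u,v$ on $M$, let $\Gamma(u,v)$ be the matrix with entries $g(\nabla u^a,\nabla v^b)$. If $f=(f^1,\ldots,f^n)$ is the expression of $\varphi$ in harmonic coordinates on $N$, and $H=(h^{ab})$, the two conditions read
\begin{align}
&\Delta f=0,\label{harm}\\
&\Gamma(f,f)=\lambda^2\,H(f),\label{conf}
\end{align}
where the function $\lambda\geq0$ is the {\bf dilation}. At a {\bf regular point}, where $\lambda\neq0$, the map is a submersion. The kernel of its differential is the {\bf vertical distribution}.

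For $n\leq2$ the solutions can depend on arbitrary functions, as harmonic and holomorphic functions show. For $n\geq3$ the classes which have been understood depend only on finitely many constants. If $m=n$, a non-constant harmonic morphism is locally a homothety \cite{Fug,Ish}. If $m=n+1$, Bryant \cite{Bry} proved a finiteness theorem for the harmonic morphisms with a given domain, and he found them all when the domain has constant curvature. For Einstein domains see \cite{PW}.

With fibres of higher dimension, much of the work concerns polynomial maps between Euclidean spaces. Baird \cite{Bai} constructed {\bf quadratic harmonic morphisms} from Clifford systems. Ou and Wood \cite{OW} and Ou \cite{Ou} showed that, apart from an orthogonal projection, all of them are weighted direct sums of such maps. Ababou, Baird and Brossard \cite{ABB} proved that a harmonic morphism defined on the whole of $\R^m$, with values in $\R^n$, $n\geq3$, is a polynomial of degree at most $(m-2)/(n-2)$. See \cite{Rie} for a recent application of the quadratic maps. These results assume that the map is polynomial or globally defined. They leave open, even for flat metrics, whether the local solutions of (\ref{harm}) and (\ref{conf}) can involve arbitrary functions when $n\geq3$ and $m\geq n+2$.

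In this work we show that they cannot, for any smooth metrics. Statements of this type are familiar for isometries and conformal maps, and also in CR geometry \cite{BER}. Here there is a particular difficulty. The linearized equations can have infinitely many independent solutions, and for indefinite metrics the nonlinear equations themselves have solutions containing arbitrary functions (Example \ref{necessary}). A proof must therefore use both the quadratic terms of (\ref{conf}) and the positivity of $g$. We construct a differential operator which annihilates the linear terms in the equation for the difference of two solutions. What remains is a quadratic condition on the initial term of the difference, and an integral inequality shows that this condition cannot hold in high degree.

In \S2 we prove the inequality (Lemma \ref{degree}) and apply it to maps between Euclidean spaces. In \S3 we construct the operator (Lemma \ref{closing}). In \S4 we combine the two to obtain finite determination, first for a fixed range (Theorem \ref{maps}) and then for a range which is allowed to vary (Theorem \ref{fibres}). In \S5 we bound the order of the jets and the dimension of families, and give examples which show the limits of these results.

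All manifolds and maps are $C^\infty$, and $M$ is connected. If $m<n$ every harmonic morphism is constant, so we assume throughout that $m\geq n\geq3$, unless the contrary is stated.

\section{Harmonic polynomials and the Degree Lemma}

We write $S^\circ=S-\frac1n(\tr S)I$ for the trace-free part of an $n\times n$ matrix, and $\Delta_0$ for the Euclidean Laplacian. For a map $u$ from an open subset of $\R^m$ to $\R^n$ we put
\[
Q(u)=\bigl(\langle\nabla u^a,\nabla u^b\rangle\bigr)^\circ .
\]
Thus $u$ is a harmonic morphism if and only if $\Delta_0u=0$ and $Q(u)=0$.

\begin{lemma}[{\bf The Degree Lemma}]\label{degree}
Let $P:\R^m\to\R^n$ be a non-zero map whose components are homogeneous harmonic polynomials of degree $k$. If $\Delta_0^{\,j}Q(P)=0$ for some $j\geq0$, then
\[
k<8j+2m .
\]
\end{lemma}

\begin{proof}
We may assume that $k>j$. Put $U=(P^aP^b)^\circ$. Since $P$ is harmonic, $\Delta_0U=2Q(P)$, and so $\Delta_0^{\,j+1}U=0$. Write $U=\sum_i|x|^{2i}H_{2k-2i}$ with $H_l$ harmonic and homogeneous of degree $l$. For $i>j$, the operator $\Delta_0^{\,j+1}$ sends the $i$th term to a non-zero multiple of $|x|^{2i-2j-2}H_{2k-2i}$. Hence only terms with $i\leq j$ occur.

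From now on we restrict $P$ and $U$ to the unit sphere, and all derivatives and integrals are taken there. Let $\mu_l=l(l+m-2)$ be the eigenvalue on spherical harmonics of degree $l$. As $U$ contains only degrees at least $2k-2j$,
\begin{equation}\label{lower}
\int|dU|^2\geq\mu_{2k-2j}\int|U|^2 .
\end{equation}
Put $w=|P|^2$. From $U=P\otimes P-\frac wnI$ we compute
\[
|U|^2=\Bigl(1-\frac1n\Bigr)w^2,\qquad
|dU|^2=2w|dP|^2+\Bigl(\frac12-\frac1n\Bigr)|dw|^2 .
\]
Pairing the eigenvalue equation for $P$ with $wP$ and integrating by parts gives
\[
\mu_k\int w^2=\int\Bigl(w|dP|^2+\frac12|dw|^2\Bigr).
\]
Therefore $\int|dU|^2\leq2\mu_k\int w^2$, and (\ref{lower}) yields
\begin{equation}\label{sharp}
(n-1)\,\mu_{2k-2j}\leq2n\,\mu_k .
\end{equation}
Since $n\geq3$, this implies $\mu_{2k-2j}\leq3\mu_k$. But
\[
\mu_{2k-2j}-3\mu_k=k\bigl(k-8j-(m-2)\bigr)+4j^2-2j(m-2).
\]
If $k\geq8j+2m$, the right side exceeds $(k-2j)(m-2)>0$, a contradiction.
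\end{proof}

\begin{remark}
For $j=0$, inequality (\ref{sharp}) reduces to $(n-2)k\leq m-2$. This is the bound of \cite{ABB} for homogeneous maps, obtained there by potential theory.
\end{remark}

The next theorem shows the method in its simplest form.

\begin{theorem}\label{gap}
Let $\varphi$ be a harmonic morphism from a connected open subset of $\R^m$ to $\R^n$, and let $d\geq0$. Suppose that its Taylor series at some point has no terms of degree $k$ for $d<k<8d+2m$. Then $\varphi$ is a polynomial of degree at most $d$.
\end{theorem}

\begin{proof}
Write $\varphi=T+\psi$, where $T$ is the Taylor polynomial of degree $d$. Both $T$ and $\psi$ are harmonic. For harmonic functions $u,v$ we have
\[
\Delta_0^{\,d}\langle\nabla u,\nabla v\rangle=2^d\langle\nabla^{d+1}u,\nabla^{d+1}v\rangle .
\]
So applying $\Delta_0^{\,d}$ to $Q(T+\psi)=0$ removes every term which involves $T$, and leaves $\Delta_0^{\,d}Q(\psi)=0$. If $\psi\neq0$, then $\psi$, being analytic, has a non-zero initial term $P$ of degree $k\geq8d+2m$. The terms of lowest degree give $\Delta_0^{\,d}Q(P)=0$, which contradicts the Degree Lemma.
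\end{proof}

\begin{corollary}
If a harmonic morphism on a connected open subset of $\R^m$ has the same $(2m+15)$-jet at one point as a quadratic harmonic morphism $\R^m\to\R^n$, then it is the restriction of that map.
\end{corollary}

\section{Differential operators and the Laplacian}

In the last proof a power of $\Delta_0$ removed the terms linear in $\psi$ because $T$ was a polynomial. We now find a substitute which needs no such assumption.

Fix $p\in M$. We write $u=O(k)$ if the Taylor series of $u$ at $p$ has no terms of degree less than $k$. Coordinates centred at $p$ are {\bf adapted} if $g_{ij}(p)=\delta_{ij}$. In such coordinates, if $u=q+O(l+1)$ with $q$ a homogeneous polynomial of degree $l$, then
\begin{equation}\label{initial}
\Delta u=\Delta_0q+O(l-1).
\end{equation}
In particular, the initial term of a harmonic function is a harmonic polynomial.

Let $L$ be a linear differential operator of order at most $d$, with smooth coefficients, taking $\R^n$-valued functions to $\R^r$-valued functions. Letting $\Delta$ act on each component, define
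\[
L_0=L,\qquad L_{i+1}=\Delta L_i-L_i\Delta .
\]
Since $\Delta$ is a scalar operator, $L_i$ has order at most $d+i$. By induction,
\begin{equation}\label{power}
L_i\psi=\Delta^iL\psi\qquad\text{whenever }\Delta\psi=0 .
\end{equation}

\begin{definition}
We say that $L$ {\bf closes at level $j$} at $p$ if
\begin{equation}\label{close}
L_j=\sum_{0\leq i<j}D_iL_i ,
\end{equation}
where $D_i$ is a scalar differential operator of order at most $j-i$. Here the coefficients of the $D_i$ are formal power series at $p$, and (\ref{close}) is an identity of operators with formal coefficients.
\end{definition}

This property does not depend on the coordinates. It is also unchanged when $L$ is multiplied on either side by a constant invertible matrix.

\begin{lemma}\label{kill}
Suppose that $L$ closes at level $j$ at $p$. Let $\psi$ be harmonic near $p$, and suppose that in adapted coordinates $L\psi=q+O(l+1)$, with $q$ a homogeneous polynomial of degree $l$. Then $\Delta_0^{\,j}q=0$.
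\end{lemma}

\begin{proof}
We may assume $l\geq2j$. By (\ref{power}) and (\ref{close}),
\[
\Delta^jL\psi=\sum_{i<j}D_i\Delta^iL\psi .
\]
By (\ref{initial}), the left side is $\Delta_0^{\,j}q+O(l-2j+1)$. The $i$th term on the right is $O(l-2i-(j-i))$, and $l-j-i\geq l-2j+1$. Comparing terms of degree $l-2j$ proves the lemma.
\end{proof}

\begin{lemma}[{\bf The Closing Lemma}]\label{closing}
\ \\
$(i)$ At every point, $L$ closes at some level.\\
$(ii)$ There is an integer $J$, depending only on $m,n,r,d$, such that $L$ closes at a level at most $J$ at every point of an open dense set. More generally, let $L^s$ depend smoothly on a parameter $s$ in a manifold $\Sigma$. Then $L^s$ closes at $p$ at a level at most $J$ for all $(p,s)$ in an open dense subset of $M\times\Sigma$.
\end{lemma}

\begin{proof}
$(i)$ Let $\mathcal D_i$ be the space of scalar operators of order at most $i$ with coefficients in $\R[[x_1,\ldots,x_m]]$. Introduce a central variable $t$ and form the graded ring $\mathcal R=\bigoplus_{i\geq0}t^i\mathcal D_i$. It is obtained from the commutative Noetherian ring $\R[[x_1,\ldots,x_m]][t]$ by adjoining the commuting derivations $t\partial_1,\ldots,t\partial_m$. So it is left Noetherian, by the Hilbert basis theorem for skew polynomial rings \cite[Theorem 1.2.9]{MR}.

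The elements $t^{d+i}L_i$ lie in the finitely generated free left $\mathcal R$-module of $r\times n$ matrices. Hence, for some $j$, the element $t^{d+j}L_j$ belongs to the submodule generated by its predecessors. The component of degree $d+j$ of this relation is (\ref{close}).

$(ii)$ We first define $J$. Consider sequences $(v_j,\nu_j)$, $j=0,1,\ldots$, where $v_j\in\mathbb Z_{\geq0}^{m+1}$ has coordinate sum $d+j$ and $\nu_j\in\{1,\ldots,rn\}$. Call such a sequence {\bf bad} if there is no pair $i<j$ with $\nu_i=\nu_j$ and $v_i\leq v_j$ in every coordinate. By Dickson's lemma no infinite sequence is bad. There are finitely many choices for each term, so by K\"onig's lemma there is a $J$ such that no sequence indexed by $0,\ldots,J$ is bad. (Bounds of this kind go back to Seidenberg \cite{Sei}.)

It suffices to work in one chart. Write each operator with its coefficients on the left and replace $\partial^\beta$ by $\xi^\beta$. Its value at a point $(p,s)$ is then a linear combination of monomials $\xi^\beta E_\nu$, where $E_1,\ldots,E_{rn}$ are the matrix units. Order these monomials by $|\beta|$, then lexicographically by $\beta$, and then by $\nu$.

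Let $W_j$ be the span of the values at $(p,s)$ of the operators
\begin{equation}\label{list}
\partial^\alpha L_i,\qquad i+|\alpha|\leq j ,
\end{equation}
and let $W_j^-$ be the span when $L_j$ itself is omitted. Let $B_j$ and $B_j^-\subset B_j$ be the sets of leading monomials of non-zero elements of $W_j$ and $W_j^-$. The number of elements of $B_j$ which are not smaller than a monomial $b$ is the rank of a matrix, formed by the coefficients of the operators (\ref{list}) on the monomials not smaller than $b$. The same holds for $B_j^-$. The finitely many ranks which arise for $j\leq J$ are locally constant on an open dense set. Let $(p,s)$ be a point of this set.

{\bf Claim:} If $i<j\leq J$, $b\in B_i$ and $|\gamma|\leq j-i$, then $\xi^\gamma b\in B_j^-$.

{\bf Proof of Claim:} Since the ranks are constant near $(p,s)$, there is a combination $A$, with smooth coefficients, of the operators $\partial^\alpha L_{i'}$, $i'+|\alpha|\leq i$, whose coefficient on $b$ is identically $1$ and whose coefficients on larger monomials vanish identically. By the Leibniz rule, $\partial^\gamma A$ has leading monomial $\xi^\gamma b$. It is a combination of operators $\partial^\alpha L_{i'}$ with $i'+|\alpha|\leq j$ and $i'<j$. This proves the claim.

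Suppose that $B_j\neq B_j^-$ for every $j\leq J$. Choose $\xi^{\beta_j}E_{\nu_j}\in B_j\setminus B_j^-$, and put $v_j=(\beta_j,\,d+j-|\beta_j|)$. If $i<j$, $\nu_i=\nu_j$ and $v_i\leq v_j$, then $\gamma=\beta_j-\beta_i$ is a multi-index with $|\gamma|\leq j-i$, which contradicts the Claim. So the sequence $(v_j,\nu_j)$ is bad, contrary to the choice of $J$.

Hence $B_j=B_j^-$ for some $j\leq J$. Near $(p,s)$ the spaces $W_j$ and $W_j^-$ are then equal and of constant dimension. Thus $L_j$ is a combination, with smooth coefficients, of the other operators in (\ref{list}). This is (\ref{close}).
\end{proof}

\section{Harmonic morphisms and their jets}

We use two classical facts about the Laplacian of a smooth metric.

\smallskip
\noindent{\bf Fact A} (\cite{Ber}; see also \cite[Appendix]{BW}). In adapted coordinates at a point, every homogeneous harmonic polynomial is the initial term of a harmonic function defined near that point. In particular, there are harmonic coordinates with any prescribed invertible differential.

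\smallskip
\noindent{\bf Fact B} (\cite{Aro}). Let $u$ be a smooth vector-valued function on a connected manifold which satisfies $|\Delta u|\leq C(|u|+|\nabla u|)$ locally. If $u$ vanishes to infinite order at a point, then $u=0$.

\begin{theorem}[{\bf Finite determination of the map}]\label{maps}
Let $\varphi:(M,g)\to(N,h)$ be a harmonic morphism with $\dim N\geq3$, and let $p$ be any point of $M$. There is an integer $\kappa$ with the following property. If $\varphi'$ is a harmonic morphism from a connected open neighbourhood of $p$ to $(N,h)$, and $\varphi'$ has the same $\kappa$-jet at $p$ as $\varphi$, then $\varphi'$ is the restriction of $\varphi$.
\end{theorem}

\begin{proof}
Take harmonic coordinates near $\varphi(p)$, and let $f$ be the expression of $\varphi$. For $y$ in the chart and $S$ a symmetric matrix, put
\[
\Pi(y)S=S-\tfrac1n\tr\bigl(H(y)^{-1}S\bigr)H(y).
\]
Then (\ref{conf}) says that $\Pi(f)\Gamma(f,f)=0$. The linearization of this equation at $f$ is the first order operator
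\begin{equation}\label{L}
L\psi=\Pi(f)\bigl(\Gamma(f,\psi)+\Gamma(\psi,f)\bigr)+d\Pi_f(\psi)\,\Gamma(f,f).
\end{equation}
An affine change of the coordinates on $N$ multiplies $L$ on both sides by constant invertible matrices. We may therefore assume that $H=I$ at $\varphi(p)$, so that $\Pi(f(p))S=S^\circ$. By the Closing Lemma, $L$ closes at $p$ at some level $j$. We show that $\kappa=8j+2m$ has the required property.

Let $f'$ be the expression of $\varphi'$ in the same coordinates, and put $\psi=f'-f$. By (\ref{harm}), $\Delta\psi=0$. Suppose that $\psi$ does not vanish to infinite order at $p$. In adapted coordinates write $\psi=P+O(k+1)$, where $P\neq0$ is homogeneous of degree $k>\kappa$. By (\ref{initial}), $P$ is harmonic. We have
\begin{align*}
\Pi(f')&=\Pi(f)+d\Pi_f(\psi)+O(2k),\\
\Gamma(f',f')&=\Gamma(f,f)+\bigl(\Gamma(f,\psi)+\Gamma(\psi,f)\bigr)+\Gamma(\psi,\psi).
\end{align*}
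Here $d\Pi_f(\psi)=O(k)$, $\Gamma(f,\psi)=O(k-1)$, and
\[
\Pi(f)\Gamma(\psi,\psi)=Q(P)+O(2k-1).
\]
So the equation $\Pi(f')\Gamma(f',f')=0$ becomes
\[
L\psi=-Q(P)+O(2k-1).
\]
Lemma \ref{kill}, with $l=2k-2$, gives $\Delta_0^{\,j}Q(P)=0$. By the Degree Lemma $k<8j+2m=\kappa$, a contradiction.

Thus $\varphi$ and $\varphi'$ agree to infinite order at $p$. The set of points where they do so is closed. It is open by Fact B, applied to their difference in harmonic coordinates. Hence it is the whole domain of $\varphi'$.
\end{proof}

We now allow the range to vary. The two maps can then be compared only through their fibres, and we first need unique continuation for these.

\begin{lemma}\label{ucp}
Let $\varphi$ and $\varphi'$ be harmonic morphisms from $(M,g)$ to two Riemannian manifolds of the same dimension, both regular at $p$. If their vertical distributions agree to infinite order at $p$, then they agree near $p$.
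\end{lemma}

\begin{proof}
Let $\vv$ be the orthogonal projection onto the vertical distribution of $\varphi$, and write $\Delta=\sum_i\nabla^2_{e_i,e_i}$ on tensors. We show that
\begin{equation}\label{gauss}
\Delta\vv=F(\vv,\nabla\vv,\Ric),
\end{equation}
where $F$ is a polynomial expression depending only on the dimensions.

Let $\sigma$ be a horizontal vector at a regular point. Choose a harmonic function $u$, pulled back from the range, with $\nabla u=\sigma$ at that point, and let $B$ be its Hessian there. Differentiate $\vv\nabla u=0$ twice and use Bochner's identity $\Delta\nabla u=\Ric\nabla u$. This gives
\begin{align}
\vv Be&=-(\nabla_e\vv)\sigma\quad\text{for every vector }e,\label{first}\\
(\Delta\vv)\sigma&=-2\sum_i(\nabla_{e_i}\vv)Be_i-\vv\Ric\sigma.\label{second}
\end{align}
Since $B$ is symmetric, (\ref{first}) expresses all its blocks, except the horizontal one, in terms of $\vv$, $\nabla\vv$ and $\sigma$. Since $\tr B=0$, it also expresses the trace of the horizontal block.

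That block enters (\ref{second}) through the sum $\sum B_{ab}(\nabla_{e_a}\vv)e_b$ over a horizontal orthonormal basis. For horizontal fields $X,Y$ we have $(\nabla_X\vv)Y=-\vv\nabla_XY$. Horizontal conformality implies that the symmetric part of this form is $g(X,Y)\eta$, where $\eta=\frac1n\sum_a(\nabla_{e_a}\vv)e_a$ (see \cite[\S2.5]{BW}). So only the trace of the horizontal block enters, and (\ref{second}) determines $\Delta\vv$ on horizontal vectors.

Finally, $\Delta\vv$ is symmetric, and $\vv^2=\vv$ gives
\[
\vv(\Delta\vv)\vv=-2\sum_i\vv(\nabla_{e_i}\vv)^2\vv .
\]
This determines the remaining block and proves (\ref{gauss}). The projection $\vv'$ belonging to $\varphi'$ satisfies the same equation, so Fact B applies to the components of $\vv-\vv'$.
\end{proof}

\begin{theorem}[{\bf Finite determination of the fibres and the range}]\label{fibres}
Let $\varphi:(M,g)\to(N^n,h)$ be a harmonic morphism with $n\geq3$, and let $p$ be a regular point. There is an integer $\kappa$ with the following property. Let $\varphi'$ be a harmonic morphism from a neighbourhood of $p$ to any $n$-dimensional Riemannian manifold $(N',h')$. Suppose that $\varphi'$ is regular at $p$, and that the vertical distributions of $\varphi$ and $\varphi'$ have the same $\kappa$-jet at $p$. Then $\varphi'=\chi\circ\varphi$ near $p$, where $\chi$ is a local homothety from $(N,h)$ to $(N',h')$.
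\end{theorem}

\begin{proof}
Let $f$ be the expression of $\varphi$ in harmonic coordinates. Complete $x=f$ to coordinates $(x,y)\in\R^n\times\R^{m-n}$ near $p$, and write $\partial_a=\partial/\partial x_a$ and $\partial_\mu=\partial/\partial y_\mu$. For a positive definite matrix $S$ put $\nu(S)=(\det S)^{-1/n}S$, and let
\[
C(u)=\nu\bigl(\Gamma(u,u)\bigr).
\]
By (\ref{conf}), $C(f)$ is constant along the fibres, that is, $\partial_\mu C(f)=0$. Let
\[
\ell\psi=d\nu_{\Gamma(f,f)}\bigl(\Gamma(f,\psi)+\Gamma(\psi,f)\bigr)
\]
be the linearization of $C$ at $f$. Define a second order operator $K=(K_\mu)$ by
\begin{equation}\label{K}
K_\mu\psi=\partial_\mu(\ell\psi)-\sum_a(\partial_\mu\psi^a)\,\partial_aC(f).
\end{equation}
An affine change of coordinates of the form $(x,y)\mapsto(Ax+a,\,By+B'x+b)$ multiplies $K$ on both sides by constant invertible matrices. So we may assume that $(x,y)$ is adapted at $p$. Suppose that $K$ closes at level $j$ at $p$. We show that $\kappa=8j+2m$ has the required property.

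Let $f'$ be the expression of $\varphi'$ in harmonic coordinates on $N'$, chosen so that $f'(p)=0$ and $df'=df$ at $p$. Put $\psi=f'-f$, so that $\Delta\psi=0$. The vertical distribution of $\varphi'$ is spanned by
\[
V_\mu=\partial_\mu-\sum_a w_\mu^a\,\partial_a,\qquad w_\mu=(I+\partial_x\psi)^{-1}\partial_\mu\psi .
\]
Suppose that the two distributions do not agree to infinite order at $p$. Then $\partial_y\psi$ vanishes to order exactly $k-1$ for some $k>\kappa+1$, and $k$ does not depend on the coordinates on $N'$. We derive a contradiction from two claims.

{\bf Claim 1:} The harmonic coordinates on $N'$ can be chosen so that $\psi=P+O(k+1)$, where $P$ is harmonic and homogeneous of degree $k$, and $\partial_yP\neq0$.

{\bf Proof of Claim 1:} In our coordinates, $h'$ is a multiple of the Euclidean metric at $\varphi'(p)$. Let $R:\R^n\to\R^n$ be harmonic and homogeneous of degree $l\geq2$. By Fact A there is an $\R^n$-valued harmonic function $\Psi$ on $N'$, near $\varphi'(p)$, with initial term $R$. Replacing $f'$ by $f'-\Psi(f')$ is a change of harmonic coordinates, and its effect is
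\begin{equation}\label{gauge}
\psi\longmapsto\psi-R(x)+O(l+1).
\end{equation}
If the initial term of $\psi$ has degree $l<k$, then it is independent of $y$. It is also harmonic, so (\ref{gauge}) removes it. After finitely many steps the initial term has degree $k$. This proves Claim 1.

{\bf Claim 2:} The choice can be made so that, in addition, $P$ has degree at most $2$ in $x$ and
\begin{equation}\label{Keq}
K_\mu\psi=-\partial_\mu Q(P)+O(2k-2).
\end{equation}

{\bf Proof of Claim 2:} Let $S$ be the matrix $(\partial_aP^b+\partial_bP^a)$. Then
\[
\Gamma(f,f)=I+O(1),\qquad \Gamma(f,\psi)+\Gamma(\psi,f)=S+O(k).
\]
Since $d\nu_I(S)=S^\circ$, Taylor's formula gives $\ell\psi=S^\circ+O(k)$ and
\[
C(f')=C(f)+\ell\psi+Q(P)+\tfrac12d^2\nu_I(S,S)+O(2k-1).
\]
Now $V_\mu C(f')=0$, by (\ref{conf}) for $\varphi'$. Also $w_\mu=\partial_\mu\psi+O(2k-2)$. Substituting, we obtain
\begin{equation}\label{expand}
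\begin{split}
K_\mu\psi={}&-\partial_\mu\Bigl(Q(P)+\tfrac12d^2\nu_I(S,S)\Bigr)\\
&+\sum_a(\partial_\mu P^a)\,\partial_aS^\circ+O(2k-2).
\end{split}
\end{equation}
The right side is $O(2k-3)$, while the left side is $\partial_\mu S^\circ+O(k-1)$. Hence $\partial_\mu S^\circ=0$.

It follows that, for each $y$, the map $x\mapsto P(x,y)-P(x,0)$ is a conformal Killing field on $\R^n$. As $n\geq3$, it has degree at most $2$ in $x$, by the infinitesimal form of Liouville's theorem. Put $R(x)=P(x,0)$. Then $\Delta_0R=-\Delta_0(P-R)$. The left side is homogeneous of degree $k-2\geq3$ in $x$, and the right side has degree at most $2$ in $x$. So $R$ is harmonic, and (\ref{gauge}) removes it.

With this choice, $P$ has degree at most $2$ in $x$ and $S^\circ=0$. Since $\nu$ is constant on the positive multiples of $I$, we also have $d^2\nu_I(S,S)=0$. Thus (\ref{expand}) reduces to (\ref{Keq}), which proves Claim 2.

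Apply Lemma \ref{kill} to (\ref{Keq}), with $l=2k-3$. It gives $\partial_\mu\Delta_0^{\,j}Q(P)=0$ for all $\mu$. So $\Delta_0^{\,j}Q(P)$ depends only on $x$. It is homogeneous of degree $2k-2-2j>4$, and by Claim 2 it has degree at most $4$ in $x$. Hence it vanishes. The Degree Lemma now gives $k<\kappa$, a contradiction.

The two distributions therefore agree to infinite order at $p$, and by Lemma \ref{ucp} they agree near $p$. So $\varphi'=\chi\circ\varphi$ near $p$ for a local diffeomorphism $\chi$. If $u$ is harmonic on an open subset of $N'$, then
\[
0=\Delta(u\circ\varphi')=\lambda^2\,\bigl(\Delta^N(u\circ\chi)\bigr)\circ\varphi .
\]
Hence $\chi$ is a harmonic morphism between manifolds of the same dimension $n\geq3$, and so it is a homothety \cite{Fug,Ish}.
\end{proof}

\section{Properties of families of harmonic morphisms}

The integers in \S4 depend on the map and the point. As in Gromov's theory of rigid structures \cite{Gro}, this dependence disappears on an open dense set.

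\begin{theorem}\label{uniform}
For each $m$ there is an integer $\kappa(m)$ with the following property. Let $\varphi:(M^m,g)\to(N^n,h)$ be any non-constant harmonic morphism with $n\geq3$. Then Theorems \ref{maps} and \ref{fibres} hold with $\kappa=\kappa(m)$ at every point of an open dense subset of $M$.
\end{theorem}

\begin{proof}
The regular points are open and dense, by Fact B applied to the components of $\varphi$ in harmonic coordinates. On a chart, the operators (\ref{L}) and (\ref{K}) have smooth coefficients and order at most $2$, and their sizes are bounded in terms of $m$. By the Closing Lemma $(ii)$, both close at levels at most some $J(m)$ on an open dense subset of the chart. The affine normalizations made in \S4 do not change these levels. The proofs given there show that we may take $\kappa(m)=8J(m)+2m$.
\end{proof}

\begin{theorem}[{\bf Finiteness}]\label{families}
Let $3\leq n\leq m$. Let $\varphi_s:(M^m,g)\to(N^n,h_s)$ be harmonic morphisms, with $\varphi_s$ and $h_s$ depending smoothly on a parameter $s$ in a manifold $\Sigma$. Suppose that either\\
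$(a)$ $h_s$ is independent of $s$, and the maps $\varphi_s$ are pairwise distinct, or\\
$(b)$ the $\varphi_s$ are submersions, and no two of them have the same vertical distribution on a non-empty open set.\\
Then
\[
\dim\Sigma\leq m^2\binom{m+\kappa(m)}{m}.
\]
\end{theorem}

\begin{proof}
We work near a point of $M\times\Sigma$. Choose harmonic coordinates for $h_{s_0}$ on a small closed ball in $N$. Solving the Dirichlet problem for $h_s$ with the same boundary values gives harmonic coordinates which depend smoothly on $s$, for $s$ near $s_0$. Hence the operator (\ref{L}) in case $(a)$, or (\ref{K}) in case $(b)$, depends smoothly on $s$.

By the Closing Lemma $(ii)$, there are a point $p$ and a non-empty open set $\Sigma'\subset\Sigma$ such that this operator closes at $p$ at a level at most $J(m)$ for every $s\in\Sigma'$. Assign to $s\in\Sigma'$ the $\kappa(m)$-jet at $p$ of $\varphi_s$ in case $(a)$, and that of its vertical distribution in case $(b)$. By the proofs of Theorems \ref{maps} and \ref{fibres}, this smooth map is injective. Its values lie in a manifold of dimension at most $m^2\binom{m+\kappa(m)}{m}$, and the rank theorem gives the result.
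\end{proof}

\begin{corollary}
Let $\mathcal F$ be a Riemannian foliation of $(M,g)$ with minimal leaves, of any positive codimension, and let $p\in M$. Among such foliations, the germ of $\mathcal F$ at $p$ is determined by a finite jet of its tangent distribution.
\end{corollary}

\begin{proof}
Locally $\mathcal F$ is given by a Riemannian submersion $\pi$ with minimal fibres. The product of $\pi$ with the identity map of $\R^2$ is again such a submersion, and so it is a harmonic morphism \cite{BW}. Its range has dimension at least three, so Theorem \ref{fibres} applies.
\end{proof}

The open dense set in Theorem \ref{uniform} cannot be replaced by the set of all regular points.

\begin{example}\label{unbounded}
Let $k\geq3$. On $\R^n\times\R^2$, with coordinates $(x,y)$, put $u=\operatorname{Re}\,(y_1+iy_2)^k$. Let $\Lambda(y)>|\nabla u|^2$ be the real-analytic function defined by
\[
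\Lambda^{n-1}\bigl(\Lambda-|\nabla u|^2\bigr)=1,
\]
where the gradient is Euclidean, and let
\[
g=\frac{dx_1^2}{\Lambda-|\nabla u|^2}+\frac{dx_2^2+\cdots+dx_n^2}{\Lambda}+dy_1^2+dy_2^2 .
\]
Since $\det g=1$ and the coefficients depend only on $y$, the functions $x_a$ and $u$ are harmonic. The two maps
\[
\varphi_\pm(x,y)=(x_1\pm u(y),\,x_2,\ldots,x_n)
\]
satisfy $\Gamma(\varphi_\pm,\varphi_\pm)=\Lambda I$. So they are submersive harmonic morphisms to $\R^n$. They have different fibres. At the origin they have the same $(k-1)$-jet, and their vertical distributions have the same $(k-2)$-jet.
\end{example}

\begin{example}\label{necessary}
None of the hypotheses of Theorems \ref{maps} and \ref{fibres} can be dropped.\\
$i)$ For $n=2$, the map $(z,w)\mapsto z+F(w)$ is a harmonic morphism $\mathbb C^2\to\mathbb C$ for every entire function $F$.\\
$ii)$ Horizontal conformality alone is not enough. If $\rho$ is the signed distance from any hypersurface in $\R^l$, $l\geq2$, then $(x,y)\mapsto(x,\rho(y))$ is locally a Riemannian submersion from $\R^{n-1}\times\R^l$ to $\R^n$.\\
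$iii)$ For the indefinite metric $|dx|^2+dy_1dy_2$ on $\R^n\times\R^2$, the map $(x_1+F(y_1),x_2,\ldots,x_n)$ satisfies (\ref{harm}) and (\ref{conf}) for every smooth function $F$.

There is also no infinitesimal version of the theorems. For the Euclidean projection $(x,y)\mapsto x$ on $\R^n\times\R^2$, the field $\psi=(u(y),0,\ldots,0)$ solves the linearized equations $\Delta\psi=0$, $L\psi=0$ for every harmonic function $u$.
\end{example}

\begin{remark}
Our proof gives no useful numerical value for $\kappa(m)$, although Theorem \ref{gap} gives an explicit order for polynomial maps. We have also not decided whether every harmonic morphism from a connected open subset of $\R^m$ to $\R^n$, $n\geq3$, is a polynomial. By Theorems \ref{gap} and \ref{families}, a counterexample could have no long gaps in its Taylor series and could not depend on arbitrary functions.
\end{remark}

\end{document}
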